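\documentclass[11pt,a4paper]{article}
\usepackage[margin=2.45cm]{geometry}
\usepackage{mathtools,amssymb,amsthm,mathrsfs}
\usepackage[british]{babel}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{remark}[theorem]{Remark}
\def\EE{\mathbb{E}}
\def\PP{\mathbb{P}}
\def\RR{\mathbb{R}}
\def\SSd{\mathbb{S}^d}
\def\bE{\mathbf{E}}
\def\cC{\mathcal{C}}
\def\cH{\mathcal{H}}
\def\cQ{\mathcal{Q}}
\def\sV{\mathscr{V}}
\def\dint{\textup{d}}
\def\eps{\varepsilon}
\DeclareMathOperator{\Cov}{Cov}
\DeclareMathOperator{\Var}{Var}
\DeclareMathOperator{\tr}{tr}

\begin{document}

\title{\bfseries Cell volumes in high-dimensional hypersphere\\ and spherical splitting tessellations}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

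\begin{abstract}
\noindent
We determine, on the exponential scale, how cell volumes are distributed in random hypersphere tessellations of the $d$-dimensional sphere, when $d\to\infty$ and the number of hyperspheres is proportional to $d$. The volume moments of every positive real order are given by a one-dimensional variational problem. This yields the upper tail of the volume of the typical cell of Poisson hypersphere and spherical splitting tessellations. We also count the cells in a single realization, for all volume thresholds below the volume of the cell containing a fixed point. In this range we prove the multifractal spectrum that Engel and Weigt predicted for hypersphere tessellations by the replica method. Splitting tessellations have a strictly larger spectrum than Poisson hypersphere tessellations, although their typical cells agree. For the typical cell of an isotropic Poisson hyperplane or STIT tessellation in $\RR^d$, we obtain the growth rate of all positive volume moments in closed form.
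\end{abstract}

{\footnotesize\tableofcontents}

\section{Introduction}

One of the first things one wants to know about a random tessellation is how large its cells are. For the Poisson hyperplane tessellation of $\RR^d$, the problem of finding the volume distribution of the typical cell goes back to Goudsmit \cite{Goudsmit}. The first few integer moments are classical, see \cite{HSBook} and \cite[Chapter 10]{SW}, and very large cells in a fixed dimension are the subject of Kendall's problem \cite{HRS}. For the distribution itself one relies on simulation already for $d=3$, see \cite{BallaniStoyan}. The same problem arises for STIT tessellations, which are built by recursive cell division and have the same typical cell \cite{NW}. In high dimensions, bounds for integer volume moments and other characteristics of the zero cell were obtained in \cite{HH,HHRT}, and a thin-shell estimate in \cite{OReilly}.

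On the unit sphere $\SSd$ the corresponding models are hypersphere tessellations and spherical splitting tessellations. First and second moments are found in \cite{GKT,HS16,HT19}, Kendall's problem is treated in \cite{HR}, and threshold phenomena for mean values in high dimensions are studied in \cite{GodKT,HS22}. Recently, Hug and Th\"ale \cite{HT26} computed the length distributions of the typical edge and the typical maximal segment. They also showed that these two distributions merge as $d\to\infty$ at a fixed intensity. This leaves open what happens for the cells, and whether the two models remain alike in high dimensions once the intensity is of order $d$.

Integer moments cannot answer these questions. In high dimensions, a moment of order $m\geq2$ is carried by cells that cover an exponentially small part of the sphere. The sizes between that of a uniformly chosen cell and that of the cell containing a fixed point correspond to the orders $0<m<1$. In statistical physics the cells of a hypersphere tessellation appear as the solution spaces of the spherical perceptron. Following Gardner \cite{Gardner}, Derrida, Griffiths and Pr\"ugel-Bennett \cite{DGP}, and Monasson and O'Kane \cite{MOK}, Engel and Weigt \cite{EW,WE} used the non-rigorous replica method to predict the number of cells of each exponential size, the so-called multifractal spectrum. Two special sizes are understood rigorously. Gardner's formula, which corresponds to $m\to0$, was proved by Shcherbina and Tirozzi \cite{ST}, see also \cite{TalBook}. The limit $m\to1$ belongs to the theory of Bayes-optimal inference \cite{Barbier}. We are not aware of a proof at any non-integer order.

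This paper treats all real orders $m>0$. For $n\sim\alpha d$ independent uniform hyperspheres we prove in Theorem \ref{thm:Main} that
\[
\frac1d\log\EE\sum_{c}\sigma_d(c)^m\longrightarrow
\operatorname*{ext}_{\rho>0}\Big\{\alpha\log\big(2\,\EE\,\Phi(\sqrt\rho\,\xi)^m\big)+\frac12\log\frac{1+m\rho}{(1+\rho)^m}\Big\}.
\]
Here the sum runs over the cells, $\sigma_d$ is the normalized volume, and $\xi$ is a standard normal variable with distribution function $\Phi$. The extremum is a minimum for $m\leq1$ and a maximum for $m\geq1$. From this we obtain, for every $s>0$, the exponential order of the expected number of cells of volume at least $e^{-sd}$. Theorem \ref{thm:Typical} gives the resulting moments and tail probabilities for the common typical cell of the Poisson and the splitting model.

Our second group of results concerns single realizations. For $0<m\leq1$, the limit above remains valid in probability when the expectation is removed (Theorem \ref{thm:QuenchedPoisson}). This proves the predicted spectrum for all volume thresholds below the volume of the cell containing a fixed point. We find the spectrum of the splitting tessellation in the same range (Theorem \ref{thm:QuenchedSplitting}), and it is strictly larger. Thus, with high probability, a splitting tessellation has exponentially more cells above such a threshold than the Poisson hypersphere tessellation, even though the expected numbers are equal.

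Finally, we return to Euclidean space. If $V$ is the volume of the typical cell of an isotropic Poisson hyperplane or STIT tessellation in $\RR^d$, then Theorem \ref{thm:Euclid} states that
\[
\Big(\frac{\EE V^m}{(\EE V)^m}\Big)^{1/d}\longrightarrow\sqrt m\,\Big(\frac{\sqrt{2\pi}}{c_m}\Big)^{m-1},
\qquad c_m=2m\int_\RR\Phi'(u)^2\,\Phi(u)^{m-2}\,\dint u,
\]
for every $m>0$. It also gives the exponential rate of $\PP(V\geq e^{sd}\,\EE V)$ for every $s\in\RR$. We do not treat moments of negative order, nor single realizations for $m>1$. For large $m$ the single-realization formula is expected to fail \cite{WE}.

The proofs add one hyperplane at a time, which is the idea of the cavity method \cite{Mezard}. As in \cite{ST,TalBook}, log-concavity provides concentration inside a cell. Real moments of a partition function were computed earlier for the Sherrington--Kirkpatrick model in \cite{TalLD}. The main point here is geometric. The divergence theorem expresses the spread of a cell as a sum of contributions of its facets, each of which lies in $[0,1]$. This gives a closed equation for the spread under any weighting by a positive power of the volume, with no smoothing of the constraints. We then show that this equation has only one solution.

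Section \ref{sec:Prelim} introduces the models, and Section \ref{sec:Var} solves the variational problem. Section \ref{sec:Cut} describes the effect of a single cut. Sections \ref{sec:Fixed} and \ref{sec:Typical} deal with moments and tails on the sphere, Section \ref{sec:Quenched} with single realizations, and Section \ref{sec:Euclid} with Euclidean space.

\section{Preliminaries}\label{sec:Prelim}

\subsection{Notation}

We write $\sigma_d$ for the uniform probability measure on $\SSd$ and $\cH^k$ for the $k$-dimensional Hausdorff measure. The standard Gaussian measure on $\RR^D$ is denoted by $\gamma$ and its density by $\varphi_D$. Further, $\xi$ is a standard normal variable with density $\varphi$ and distribution function $\Phi$. We put
\[
R(u):=\frac{\varphi(u)}{\Phi(u)},\qquad G(u):=u+R(u),\qquad K(u):=R(u)G(u).
\]
Then $R'=-K$ and $G'=1-K$. Since $G(u)$ is the mean of $u+\xi$ given $u+\xi>0$, it is positive. By \cite{Sampford}, $0<K<1$ and $K$ is decreasing. Its limits are $K(-\infty)=1$ and $K(\infty)=0$.

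The order of a moment is always denoted by $m>0$. The letters $C$ and $c_0$ stand for positive constants that depend on $m$ only and may change from line to line. We shall use the even functions
\[
\psi(u):=\Phi(u)^m+\Phi(-u)^m,\qquad k(u):=\Phi(u)^mK(u)+\Phi(-u)^mK(-u),
\]
extended continuously by $\psi(\pm\infty)=1$ and $k(\pm\infty)=0$.

\subsection{The tessellation models}

Let $\kappa$ be the uniform distribution on the great hyperspheres of $\SSd$. By $T_n$ we denote the set of cells generated by $n$ independent hyperspheres with distribution $\kappa$. Replacing $n$ by an independent Poisson variable with mean $t$ gives the Poisson hypersphere tessellation $X_t$. The splitting tessellation $Y_t$ starts from $Y_0=\{\SSd\}$. Independently of all other cells, each cell is cut at rate $\kappa(\dint S)$ by the hyperspheres $S$ that meet its interior, and the cut affects this cell only \cite{HT19}. We write $Y_t^c$ for the same process started from a single spherical polytope $c$. For a finite family $T$ of cells, let
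\[
W_m(T):=\sum_{c\in T}\sigma_d(c)^m,\qquad N_s(T):=\big|\{c\in T:\sigma_d(c)\geq e^{-sd}\}\big|.
\]

Fix an interior point $x$ of $c$. Consider the cell of $Y_t^c$ containing $x$, and the intersection of $c$ with the cell of $X_t$ containing $x$. As processes in $t$, both are jump processes with the same initial state and the same rates. Dividing by the volume and integrating over $x$, we obtain
\begin{equation}\label{eq:SameCells}
\EE\sum_{c'\in Y_t^c}g(\sigma_d(c'))=\EE\sum_{c'\in X_t}g(\sigma_d(c\cap c'))
\end{equation}
for measurable $g\geq0$ with $g(0)=0$; compare \cite[Section 7]{HT19}. In particular, the volume $\sV_t$ of the typical cell has the same distribution in both models, and
\begin{equation}\label{eq:Typical}
\EE\sV_t^m=\frac{\EE W_m(X_t)}{\EE|X_t|},\qquad \PP(\sV_t\geq e^{-sd})=\frac{\EE N_s(X_t)}{\EE|X_t|}.
\end{equation}
Schl\"afli's formula $|T_n|=2\sum_{i\leq d}\binom{n-1}{i}$, $n\geq1$, shows that $\EE|X_t|$ is within a factor $2$ of $\sum_{i\leq d}t^i/i!$. Hence, if $t/d\to\alpha$,
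\begin{equation}\label{eq:Count}
\frac1d\log\EE|X_t|\longrightarrow\zeta(\alpha):=\begin{cases}\alpha&:\alpha\leq1\\ 1+\log\alpha&:\alpha>1.\end{cases}
\end{equation}

\subsection{From moments to tails}

We need a one-sided form of the G\"artner--Ellis theorem.

\begin{lemma}\label{lem:GE}
Let $J=(0,m_1)$ with $m_1\leq\infty$, and let $\nu_d$ be measures on $\RR$ such that
\[
\frac1d\log\int e^{-mdx}\,\nu_d(\dint x)\to\tau(m),\qquad m\in J,
\]
where $\tau$ is finite and differentiable. Then, for $s>\inf_J(-\tau')$,
\[
\frac1d\log\nu_d((-\infty,s])\longrightarrow\inf_{m\in J}\big(\tau(m)+ms\big).
\]
The same is true for random measures if both limits are understood in probability.
\end{lemma}
\begin{proof}
The upper bound is Markov's inequality. For the lower bound, take $m\in J$ with $x_m:=-\tau'(m)<s$, and let $0<\eps<s-x_m$. For small $\delta>0$ we have $\tau(m\pm\delta)\pm\delta x_m-\delta\eps<\tau(m)$. So the set $\{|x-x_m|\geq\eps\}$ carries a vanishing fraction of $\int e^{-mdx}\,\nu_d(\dint x)$. Letting $\eps\to0$, we see that the lower limit is at least $\tau(m)+mx_m$.

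Since $\tau$ is convex, $x_m$ is continuous and non-increasing in $m$. Let $m$ decrease to $m_0:=\inf\{m:x_m<s\}$. If $m_0>0$, then $x_m\to s$. If $m_0=0$, then $x_m$ stays bounded. In both cases $m(s-x_m)\to0$, which proves the lower bound. For random measures, pass to subsequences along which the assumption holds almost surely for all rational $m$, and hence for all $m$ by convexity.
\end{proof}

\section{A one-dimensional variational problem}\label{sec:Var}

For $\rho\geq0$ define
\[
A_m(\rho):=\EE\,\psi(\sqrt\rho\,\xi)=2\,\EE\,\Phi(\sqrt\rho\,\xi)^m,\qquad B_m(\rho):=\frac12\log(1+m\rho)-\frac m2\log(1+\rho).
\]

\begin{lemma}\label{lem:Unique}
For all $\alpha,m>0$ the equation
\begin{equation}\label{eq:Fixed}
\frac{\rho}{1+\rho}\,A_m(\rho)=\alpha\,\EE\,k(\sqrt\rho\,\xi)
\end{equation}
has exactly one solution $\rho=\rho(\alpha,m)$ in $[0,\infty)$. It is positive, depends smoothly on $(\alpha,m)$, and tends to $0$ as $\alpha\to0$. It minimizes $\alpha\log A_m+B_m$ if $m\leq1$, and maximizes this function if $m\geq1$.
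\end{lemma}
\begin{proof}
Clearly $\rho=0$ is not a solution. Put $w:=1/\rho$, and let $\langle\,\cdot\,\rangle$ and $\Cov$ refer to the probability density on $\RR$ proportional to $\Phi(u)^me^{-wu^2/2}$. Then \eqref{eq:Fixed} reads
\[
\alpha H(w)=1,\qquad\text{where}\quad H(w):=(1+w)\langle K\rangle .
\]
We have $H(0+)=0$, because $k(\pm\infty)=0$, and $H(\infty)=\infty$. We show that $H'>0$. Note that $\partial_w\langle g\rangle=-\frac12\Cov(g,u^2)$.

For smooth functions of polynomial growth, put $\delta g:=(wu-mR)g-g'$. Integration by parts gives $\langle g_1\,\delta g\rangle=\langle g_1'g\rangle$, and in particular $\langle\delta g\rangle=0$. Since $u=G-R$,
\[
\delta R=(1+w)K-(w+m)R^2,\qquad \delta G=wG^2-(w+m-1)K-1.
\]
The first identity yields
\begin{equation}\label{eq:Halt}
H(w)=(w+m)\langle R^2\rangle .
\end{equation}
Inserting both identities into $u^2=G^2-2K+R^2$, we get
\[
u^2=\frac{1+\delta G}{w}-\frac{\delta R}{w+m}+\frac{m(m-1)}{w(w+m)}\,K.
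\]
Differentiating \eqref{eq:Halt} and using $(R^2)'=-2RK$, we therefore find
\begin{equation}\label{eq:Hprime}
H'(w)=\langle R^2(1-K)\rangle+\frac{w+m}{w}\langle K^2\rangle+\frac{m(1-m)}{2w}\Cov(R^2,K).
\end{equation}
Both $R^2$ and $K$ are decreasing, so their covariance is non-negative. This settles the case $m\leq1$.

For $m\geq1$ we use $H'=\langle K\rangle-\frac{1+w}2\Cov(K,u^2)$ instead. It suffices to show that the conditional mean $K_m(x):=k(x)/\psi(x)$ of $K$ given $|u|=x$ is non-increasing in $x\geq0$. For $m=1$ we have $K_1(x)=\varphi(x)^2/(\Phi(x)\Phi(-x))$, whose logarithmic derivative is $-2x+\int_{-x}^xK(u)\,\dint u\leq0$. In general,
\[
K_m=(1-\theta)K+\theta K_1,\qquad\theta:=\frac{1+y}{1+y^m},\qquad y:=\frac{\Phi(x)}{\Phi(-x)}\geq1 .
\]
Here $\theta\in(0,1]$ is non-increasing in $x$, and $K_1(x)\geq K(x)$ because $K(-x)\geq K(x)$. Thus $K_m'=(1-\theta)K'+\theta K_1'+\theta'(K_1-K)\leq0$.

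The first assertions now follow from the implicit function theorem. By the heat equation, $(\log A_m)'=\frac12\langle m^2R^2-mK\rangle$. Together with \eqref{eq:Halt} this gives
\[
(\alpha\log A_m+B_m)'(\rho)=\frac{m(m-1)\rho}{2(1+\rho)(1+m\rho)}\,\big(\alpha H(1/\rho)-1\big),
\]
which proves the last assertion.
\end{proof}

With $\rho=\rho(\alpha,m)$ we define
\begin{equation}\label{eq:tau}
\tau_\alpha(m):=\alpha\log A_m(\rho)+B_m(\rho),\qquad F_\alpha(s):=\inf_{m>0}\big(\tau_\alpha(m)+ms\big).
\end{equation}
The function $\tau_\alpha(m)$ is smooth in $(\alpha,m)$. Since $\rho$ is a critical point, its first derivatives may be computed with $\rho$ held fixed. As $\tau_\alpha(m)\to0$ for $\alpha\to0$, it follows that
\begin{equation}\label{eq:tauInt}
\tau_\alpha(m)=\int_0^\alpha\log A_m(\rho(\beta,m))\,\dint\beta .
\end{equation}

\section{Cutting a high-dimensional polyhedron}\label{sec:Cut}

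By a polyhedron we mean an intersection $P\subset\RR^D$, $D\geq2$, of finitely many closed halfspaces that has interior points. Let $\mu_P:=\gamma(\,\cdot\,|P)$. We denote the mean of $\mu_P$ by $b=b(P)$ and its covariance matrix by $\Sigma$, and put $v(P):=\tr\Sigma/D$. The Brascamp--Lieb inequality \cite{BL} gives $\Var_{\mu_P}g\leq\int|\nabla g|^2\,\dint\mu_P$. In particular,
\begin{equation}\label{eq:BL}
\Sigma\leq I,\qquad v(P)\leq1,\qquad\Var_{\mu_P}|x-b|^2\leq4D.
\end{equation}
If $P$ is a cone, then $|x|$ has the same distribution under $\mu_P$ as under $\gamma$, so that $v(P)=1-|b|^2/D$.

For a hyperplane $H(a,r):=\{x:a\cdot x=r\}$, let
\[
f(P,a,r):=\frac1{|a|\,\gamma(P)}\int_{P\cap H(a,r)}\varphi_D\,\dint\cH^{D-1}.
\]
As a function of $r$, this is the density of $a\cdot x$ under $\mu_P$. It is log-concave by Pr\'ekopa's theorem.

\begin{lemma}\label{lem:Div}
Let $P=\bigcap_i\{x:\eps_i(a_i\cdot x-r_i)\geq0\}$ be a polyhedron, with distinct hyperplanes $H(a_i,r_i)$ and signs $\eps_i$. Then
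\[
b(P)=\sum_i\eps_if(P,a_i,r_i)\,a_i,\qquad D\,(1-v(P))=\sum_if(P,a_i,r_i)\,|a_i\cdot b(P)-r_i| .
\]
\end{lemma}
\begin{proof}
Apply the divergence theorem on $P$ to the vector fields $y\varphi_D(x)$, $y\in\RR^D$, and $(x-b)\varphi_D(x)$. Their divergences are $-(y\cdot x)\varphi_D(x)$ and $(D-x\cdot(x-b))\varphi_D(x)$.
\end{proof}

Now we cut $P$ by an arbitrary hyperplane $H(a,r)$ into the parts $P^\pm:=P\cap\{\pm(a\cdot x-r)\geq0\}$. We abbreviate
\[
h:=a\cdot b,\qquad\varsigma:=\sqrt{a\cdot\Sigma a},\qquad f:=f(P,a,r),\qquad p^\pm:=\mu_P(P^\pm).
\]
Whenever $p^\pm>0$, we also put
\[
e^\pm:=|a\cdot b(P^\pm)-r|,\qquad\omega^\pm:=fe^\pm/p^\pm.
\]
Since $f(P^\pm,a,r)=f/p^\pm$, the number $\omega^\pm$ is the contribution of the new facet to the second sum in Lemma \ref{lem:Div} for $P^\pm$. Terms with $p^\pm=0$ are omitted from all sums. Finally, let
\[
\psi_P:=\sum_\pm(p^\pm)^m,\qquad k_P:=\sum_\pm(p^\pm)^m\omega^\pm .
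\]

\begin{lemma}\label{lem:Bounds}
For all $P$, $a\neq0$ and $r$ the following estimates hold.
\begin{itemize}
\item[\rm(i)] $f\leq C/\varsigma$, \ $\omega^\pm\leq1$ \ and \ $e^\pm\leq|h-r|+C\varsigma\,(p^\pm)^{-m/2}$.
\item[\rm(ii)] $|\psi_P-1|+k_P\leq C\exp(-c_0|h-r|/\varsigma)$.
\item[\rm(iii)] $c_0\varsigma\leq\int_\RR k_P\,\dint r\leq C\varsigma$.
\item[\rm(iv)] $|b(P^\pm)-b(P)|\leq(p^\pm)^{-1/2}$ \ and \ $|v(P^\pm)-v(P)|\leq3(Dp^\pm)^{-1/2}$.
\end{itemize}
\end{lemma}
\begin{proof}
A log-concave density with mean $h$ and variance $\varsigma^2$ satisfies
\begin{equation}\label{eq:Envelope}
f\leq C\varsigma^{-1}\exp(-c_0|h-r|/\varsigma),
\end{equation}
see, for example, \cite[Section 5]{LV}. This gives the first bound in (i), and the third by H\"older's inequality. The function $r\mapsto p^+(r)$ is log-concave, so $p^+(r+y)\leq p^+\exp(-yf/p^+)$ for $y>0$. Integration over $y$ yields $\omega^+\leq1$. The same argument applies to $\omega^-$.

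For (ii) we may assume that $z:=|h-r|/\varsigma\geq2$. By \eqref{eq:Envelope}, the part not containing $b$ has mass at most $Ce^{-c_0z}$, and it has $\omega\leq1$. The other part has mass at least $3/4$, and hence $\omega\leq Cf\,(|h-r|+\varsigma)\leq C(1+z)e^{-c_0z}$. This proves (ii) and the upper bound in (iii). The density of $a\cdot x$ under $\mu_{P^+}$ is at most $C/(\varsigma p^+)$, which forces $e^+\geq c_0\varsigma p^+$. Therefore $\int k_P\,\dint r\geq c_0\varsigma\int(p^+)^mf\,\dint r=c_0\varsigma/(m+1)$.

By the Cauchy--Schwarz inequality, conditioning on $P^\pm$ changes the mean of a function $g$ by at most $(\Var_{\mu_P}g/p^\pm)^{1/2}$. Apply this to linear functions and to $|x-b|^2$, and use \eqref{eq:BL}. We get the first bound in (iv), and $|v(P^\pm)-v(P)|\leq2(Dp^\pm)^{-1/2}+(Dp^\pm)^{-1}$. Since the left side is at most $1$, the second bound follows.
\end{proof}

From now on $a$ is a centred Gaussian vector with covariance matrix $I/D$, and $\EE_a$ is the expectation over $a$. We have $\EE_a\varsigma^2=v(P)$ and $\EE_a\varsigma^4\leq3v(P)^2$, so H\"older's inequality gives
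\begin{equation}\label{eq:sigma}
\sqrt{v(P)/3}\leq\EE_a\varsigma\leq\sqrt{v(P)}.
\end{equation}
The next lemma is a local version of the central limit theorem for random projections, see \cite{DF}.

\begin{lemma}\label{lem:CLT}
Let $D\to\infty$, and let $P=P_D$ be polyhedra with $v(P_D)\to v>0$. Let $r$ be a function of $D$ and $a$ such that $U:=(h-r)/\sqrt v$ is tight. Then
\[
p^\pm-\Phi(\pm U),\qquad\sqrt v\,f-\varphi(U),\qquad e^\pm-\sqrt v\,G(\pm U)
\]
tend to zero in probability. Consequently, so do $\psi_P-\psi(U)$ and $k_P-k(U)$.
\end{lemma}
\begin{proof}
Let $x,x'$ be independent with distribution $\mu_P$, and put $y:=x-b$ and $y':=x'-b$. By \eqref{eq:BL}, $|y|^2/D\to v$ and $y\cdot y'/D\to0$ in probability. Let $\chi_a$ be the characteristic function of $a\cdot y$ for fixed $a$. Then
\[
\EE_a\chi_a(\theta)=\EE e^{-\theta^2|y|^2/(2D)}\to e^{-\theta^2v/2},\qquad\EE_a|\chi_a(\theta)|^2=\EE e^{-\theta^2|y-y'|^2/(2D)}\to e^{-\theta^2v}.
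\]
Hence every subsequence has a further subsequence along which, almost surely, $\chi_a(\theta)\to e^{-\theta^2v/2}$ for almost all $\theta$. Along it, the law of $a\cdot y$ converges weakly to the centred normal law with variance $v$. If log-concave densities converge weakly to a continuous density, then they converge uniformly, even after multiplication by $e^{\delta|\,\cdot\,|}$ for a sufficiently small $\delta>0$ \cite[Proposition 2]{CS}. Thus the density, the two tail probabilities and the two tail means converge, uniformly for $h-r$ in bounded sets.
\end{proof}

The quotient $f/p^\pm$ is not bounded. For cones, the following estimate of Crofton type serves as a substitute.

\begin{lemma}\label{lem:Crofton}
Let $P$ be a cone, let $r=0$, and let $\|\cdot\|$ be a seminorm on $\RR^D$. Then, for $0<\delta\leq1$,
\[
\EE_a\big[f\,(p^\pm)^{m-1}\,\|a\|\,{\bf 1}\{0<p^\pm\leq\delta\}\big]\leq C\delta^{m}\,\EE_a\|a\| .
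\]
\end{lemma}
\begin{proof}
By symmetry and a dyadic decomposition of $(0,\delta]$, it is enough to prove that
\begin{equation}\label{eq:Crofton}
\EE_a\big[f\,\|a\|\,{\bf 1}\{p^+\leq\delta\}\big]\leq C\delta\,\EE_a\|a\|.
\end{equation}
Let $a'$ be an independent copy of $a$, and put $a_\theta:=a\cos\theta+a'\sin\theta$. For each $\theta$, the vectors $a_\theta$ and $\dot a_\theta$ are independent copies of $a$. Let $\Theta$ be the closed set of all $\theta\in[0,\pi/2]$ with $p^+(a_\theta)\leq\delta$. Polar coordinates for the pair $(a\cdot x,a'\cdot x)$ give
\[
\int_\Theta f(P,a_\theta,0)\,\EE_{\mu_P}\big[\,|\dot a_\theta\cdot x|\;\big|\;a_\theta\cdot x=0\big]\,\dint\theta=\mu_P\big(\{x:a_\theta\cdot x=0\text{ for some }\theta\in\Theta\}\big).
\]
Suppose that $\Theta$ is not empty, and let $\theta_1$ and $\theta_2$ be its smallest and largest element. Each $a_\theta$ with $\theta\in\Theta$ is a non-negative combination of $a_{\theta_1}$ and $a_{\theta_2}$. So $a_\theta\cdot x=0$ implies $a_{\theta_1}\cdot x\geq0$ or $a_{\theta_2}\cdot x\geq0$, and the right side is at most $2\delta$.

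Now insert the factor $\|a_\theta\|\leq\|a\|+\|a'\|$ into the integral and take expectations. Since $P\cap H(a_\theta,0)$ is a cone, the conditional law of $|x|$ is the chi distribution with $D-1$ degrees of freedom. Averaging the conditional expectation over $\dot a_\theta$ therefore gives a number bounded below by an absolute positive constant. This proves \eqref{eq:Crofton}.
\end{proof}

\section{Cell volumes in a hypersphere tessellation}\label{sec:Fixed}

\subsection{The barycentres of weighted cells}

Let $D=d+1$, and let $a_1,a_2,\ldots$ be independent copies of $a$. The hyperplanes $H(a_i,0)$, $i\leq n$, divide $\RR^D$ into a family $\cC_n$ of cones. Their intersections with $\SSd$ form $T_n$, and $\gamma(P)=\sigma_d(P\cap\SSd)$ for $P\in\cC_n$. For $L\in\{1,2\}$ we consider the probability measure on $L$-tuples of cones with expectation
\[
\bE_n\,g:=\frac1{\EE W_m(T_n)^L}\;\EE\sum_{P_1,\ldots,P_L\in\cC_n}g(P_1,\ldots,P_L)\prod_{j=1}^L\gamma(P_j)^m .
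\]
To such a tuple we attach the matrix $Q$ with entries $Q_{jl}:=b(P_j)\cdot b(P_l)/D$. It belongs to the compact set $\cQ$ of positive semidefinite $L\times L$ matrices with diagonal entries at most $1$.

\begin{proposition}\label{prop:Cavity}
Let $L=1$ and $m>0$, or let $L=2$ and $0<m\leq1$. Suppose that $d\to\infty$ and $n/d\to\alpha\in(0,\infty)$, and put $\rho=\rho(\alpha,m)$. Then, under $\bE_n$, the matrix $Q$ converges in probability to $\frac\rho{1+\rho}I$. Moreover,
\[
\frac{\EE W_m(T_{n+1})^L}{\EE W_m(T_n)^L}\longrightarrow A_m(\rho)^L .
\]
\end{proposition}
\begin{proof}
\emph{Step 1: An exact identity.} Cut each cone $P_j$ by $H(a,0)$, where $a=a_{n+1}$, and mark the quantities of Section \ref{sec:Cut} for $P_j$ by the index $j$. For $\eps\in\{+,-\}^L$, let $\pi^\eps:=\prod_j(p_j^{\eps_j})^m$, and let $Q^\eps$ be the matrix attached to $(P_1^{\eps_1},\ldots,P_L^{\eps_L})$. Every $L$-tuple from $\cC_{n+1}$ arises in this way exactly once. Hence
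\begin{equation}\label{eq:Ratio}
\frac{\EE W_m(T_{n+1})^L}{\EE W_m(T_n)^L}=\bE_n\EE_a\prod_{j=1}^L\psi_{P_j}.
\end{equation}
For a tuple from $\cC_{n+1}$, the first identity of Lemma \ref{lem:Div} expresses $DQ_{jl}$ as a sum of $n+1$ terms, one for each hyperplane. Since the hyperplanes are exchangeable, we obtain for continuous $g:\cQ\to\RR$ that
\begin{equation}\label{eq:Exact}
\bE_n\EE_a\sum_\eps\pi^\eps g(Q^\eps)\,Q^\eps_{jl}=\frac{n+1}D\;\bE_n\EE_a\sum_\eps\pi^\eps g(Q^\eps)\,\eps_j\eps_l\,\frac{f_j\,e_l^{\eps_l}}{p_j^{\eps_j}} .
\end{equation}
For $j=l$ the last quotient is $\omega_j^{\eps_j}\in[0,1]$. For $j\neq l$, integrability is shown in Step 3.

By compactness we may assume that the law of $Q$ under $\bE_n$ converges weakly to a probability measure $\nu$ on $\cQ$. For $Q\in\cQ$, let $(h_j)$ be a centred Gaussian vector with covariance matrix $Q$. Put $U_j:=h_j/\sqrt{1-Q_{jj}}\in[-\infty,\infty]$, and write $\EE_Q$ for the expectation.

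To pass to the limit in \eqref{eq:Ratio} and \eqref{eq:Exact}, it suffices to check two things. The inner expectations $\EE_a$ have to be uniformly bounded. They also have to converge to a continuous function of $Q$ along every deterministic sequence of tuples whose matrices tend to $Q$. In Steps 2 and 3 we consider such a sequence.

\medskip
\emph{Step 2: The diagonal entries.} By Lemma \ref{lem:Bounds} (iv), the passage to $Q^\eps$ changes each entry by at most $2(D\min_jp_j^{\eps_j})^{-1/2}$. Moreover, $\pi^\eps\leq\min_j(p_j^{\eps_j})^m$. So we may replace $Q^\eps$ by $Q$ on the left side of \eqref{eq:Exact}, and on the right side if $j=l$.

If $Q_{jj}<1$, then Lemma \ref{lem:CLT} applies to $P_j$ with $v=1-Q_{jj}$. If $Q_{jj}=1$, then $\varsigma_j\to0$ in probability, whereas $a\cdot b(P_j)$ is asymptotically standard normal. In this case Lemma \ref{lem:Bounds} (ii) gives $\psi_{P_j}\to1$ and $k_{P_j}\to0$. Thus the bounded variables $(\psi_{P_j},k_{P_j})$ converge jointly in distribution to $(\psi(U_j),k(U_j))$ in all cases. Since $g$ is arbitrary, we conclude that
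\begin{equation}\label{eq:Diag}
Q_{jj}\;\EE_Q\prod_l\psi(U_l)=\alpha\,\EE_Q\Big[k(U_j)\prod_{l\neq j}\psi(U_l)\Big]\qquad\text{for $\nu$-almost all }Q.
\end{equation}
If $Q_{jj}=1$, the left side is positive and the right side vanishes. Hence $Q_{jj}<1$ almost surely. For $L=1$, equation \eqref{eq:Diag} is \eqref{eq:Fixed} with $\rho=Q_{11}/(1-Q_{11})$, and Lemma \ref{lem:Unique} identifies $\nu$.

\medskip
\emph{Step 3: The off-diagonal entry.} Let $L=2$, $m\leq1$ and $(j,l)=(1,2)$. Let $g$ vanish in a neighbourhood of $\{Q_{11}=1\}\cup\{Q_{22}=1\}$. The seminorm $\|a\|:=|a\cdot b(P_2)|+\varsigma_2$ satisfies $\EE_a\|a\|\leq2$ and has uniformly bounded moments. By Lemma \ref{lem:Bounds} (i), each summand on the right side of \eqref{eq:Exact} is bounded in absolute value by
\[
C\,\|g\|_\infty\,f_1\,(p_1^{\eps_1})^{m-1}\,(p_2^{\eps_2})^{m/2}\,\|a\| .
\]
By Lemma \ref{lem:Crofton}, the expectation of this bound is at most $C\|g\|_\infty$. The event $\{\min_jp_j^{\eps_j}\leq\delta\}$ contributes at most $C\|g\|_\infty\delta^{m/2}$ to it.

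Outside this event, $Q^\eps\to Q$ uniformly. If $Q_{11}=1$ or $Q_{22}=1$, the summand therefore eventually vanishes there. Otherwise it is bounded there by a constant, depending on $\delta$, times $\|a\|/\varsigma_1$. This quotient is bounded in $L^2$ as $D\to\infty$. Indeed, by \eqref{eq:BL} at least $v(P_1)D/2$ eigenvalues of the covariance matrix of $P_1$ are at least $v(P_1)/2$, so the negative moments of $\varsigma_1$ stay bounded. Hence the summands are uniformly integrable, and Lemma \ref{lem:CLT} gives
\begin{equation}\label{eq:Offdiag}
Q_{12}\;\EE_Q[\psi(U_1)\psi(U_2)]=-\alpha\sqrt{\frac{1-Q_{22}}{1-Q_{11}}}\;\EE_Q[g_1(U_1)g_2(U_2)]
\end{equation}
for $\nu$-almost all $Q$, where
\[
g_1(u):=\varphi(u)\big(\Phi(-u)^{m-1}-\Phi(u)^{m-1}\big),\qquad g_2(u):=\Phi(u)^mG(u)-\Phi(-u)^mG(-u).
\]
Both functions are odd. They are non-negative on $[0,\infty)$, since $m\leq1$ and $G$ is positive and increasing. If $Q_{12}>0$, then $U_1U_2$ is at least as likely to be positive as negative, given $|U_1|$ and $|U_2|$. The right side of \eqref{eq:Offdiag} is then non-positive, which is impossible. The case $Q_{12}<0$ is excluded in the same way. Thus $Q_{12}=0$, the variables $U_1$ and $U_2$ are independent, and \eqref{eq:Diag} reduces to \eqref{eq:Fixed} again.

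In both cases $\nu$ is the point mass at $\frac\rho{1+\rho}I$. The limit of the ratio follows from \eqref{eq:Ratio} and Step 2.
\end{proof}

\subsection{Moments and distribution}

Recall the functions $\tau_\alpha$ and $F_\alpha$ from \eqref{eq:tau}.

\begin{theorem}\label{thm:Main}
Let $d\to\infty$ and $n/d\to\alpha\in(0,\infty)$. Then, for all $m>0$ and $s>0$,
\[
\frac1d\log\EE W_m(T_n)\longrightarrow\tau_\alpha(m)\qquad\text{and}\qquad\frac1d\log\EE N_s(T_n)\longrightarrow F_\alpha(s).
\]
\end{theorem}
\begin{proof}
Adding a hypersphere multiplies $W_m$ by a factor between $1$ and $2^{1-m}$, and $W_m(T_0)=1$. Hence, by Proposition \ref{prop:Cavity}, dominated convergence and \eqref{eq:tauInt},
\[
\frac1d\log\EE W_m(T_n)=\int_0^{n/d}\log\frac{\EE W_m(T_{\lfloor\beta d\rfloor+1})}{\EE W_m(T_{\lfloor\beta d\rfloor})}\,\dint\beta\longrightarrow\tau_\alpha(m).
\]
In particular, $\tau_\alpha$ is convex. For $m\geq1$ and any $\rho>0$ we have $\tau_\alpha(m)\geq\alpha\log A_m(\rho)-\frac m2\log(1+\rho)$. Also $A_m(\rho)^{1/m}\to1$ as $m\to\infty$. Therefore $\liminf_{m\to\infty}\tau_\alpha(m)/m\geq0$, and so $\inf(-\tau_\alpha')\leq0$. The second claim now follows from Lemma \ref{lem:GE}, applied to the intensity measure of the points $-d^{-1}\log\sigma_d(c)$, $c\in T_n$.
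\end{proof}

The value $\alpha=2$, at which Schl\"afli's number falls below $2^n$, is visible in the spectrum.

\begin{corollary}
Let $n/d\to\alpha\in[2,\infty)$ and $s>0$. The probability that a uniformly chosen cell of $T_n$ has volume at least $e^{-sd}$ is exponentially small in $d$.
\end{corollary}
\begin{proof}
We use the notation of the proof of Lemma \ref{lem:Unique}. Formula \eqref{eq:Hprime} also holds for $m=0$, and in that case $H(0+)=1/2$. So for fixed $w>0$ we have $\alpha H(w)>1$ if $m$ is small enough. Hence $\rho=\rho(\alpha,m)\to\infty$ as $m\to0$. By \eqref{eq:Halt}, $\alpha\langle R^2\rangle=\rho/(1+m\rho)$, and therefore
\[
-\tau_\alpha'(m)=\tfrac12\log(1+\rho)+\alpha\,\big\langle-\log\Phi-\tfrac12R^2\big\rangle .
\]
The function in brackets has derivative $-R(1-K)<0$ and vanishes at $+\infty$, so it is positive. Thus $-\tau_\alpha'(m)\to\infty$ as $m\to0$. It follows that the infimum defining $F_\alpha(s+1)$ is attained at some $m>0$, and then $F_\alpha(s)\leq F_\alpha(s+1)-m$. As $|T_n|$ is deterministic, the probability in question is at most $\EE N_s(T_n)/\EE N_{s+1}(T_n)$.
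\end{proof}

\section{The typical cell of Poisson hypersphere and spherical splitting tessellations}\label{sec:Typical}

Let $I_\alpha(\beta):=\beta\log(\beta/\alpha)-\beta+\alpha$ be the Poisson rate function. Put $\tau_0:=F_0:=0$, and define
\[
\widetilde\tau_\alpha(m):=\begin{cases}\displaystyle\min_{\rho>0}\big\{\alpha(A_m(\rho)-1)+B_m(\rho)\big\}&:m\leq1\\[8pt]\displaystyle\sup_{\rho>0}\big\{\alpha(A_m(\rho)-1)+B_m(\rho)\big\}&:m\geq1,\end{cases}\qquad\widetilde F_\alpha(s):=\sup_{\beta\geq0}\big\{F_\beta(s)-I_\alpha(\beta)\big\}.
\]

\begin{theorem}\label{thm:Typical}
Let $\sV_t$ be the volume of the typical cell of $X_t$ or of $Y_t$. Let $d\to\infty$ and $t/d\to\alpha\in(0,\infty)$. Then, for all $m>0$ and $s>0$,
\[
\frac1d\log\EE\sV_t^m\longrightarrow\widetilde\tau_\alpha(m)-\zeta(\alpha)\qquad\text{and}\qquad\frac1d\log\PP(\sV_t\geq e^{-sd})\longrightarrow\widetilde F_\alpha(s)-\zeta(\alpha).
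\]
\end{theorem}
\begin{proof}
By \eqref{eq:Typical} and \eqref{eq:Count}, we have to show that $\EE W_m(X_t)$ and $\EE N_s(X_t)$ have the exponential rates $\widetilde\tau_\alpha(m)$ and $\widetilde F_\alpha(s)$. Theorem \ref{thm:Main} remains true for $n/d\to0$, because then $|\log W_m(T_n)|\leq n|1-m|\log2$ and, eventually, $1\leq N_s(T_n)\leq2^n$.

Condition on the number $n$ of hyperspheres. Both functionals are at most $2^n$, so the terms with $n>\beta_0d$ are negligible if $\beta_0$ is large. The sum of the remaining $O(d)$ terms has the exponential order of its largest term. Along subsequences, the index of the largest term satisfies $n/d\to\beta$ for some $\beta\geq0$. By Stirling's formula the two rates are therefore $\sup_\beta(\tau_\beta(m)-I_\alpha(\beta))$ and $\widetilde F_\alpha(s)$.

In the first supremum we may omit $\beta=0$, by continuity. For $A>0$ we have $\sup_\beta(\beta\log A-I_\alpha(\beta))=\alpha(A-1)$, attained at $\beta=\alpha A$. For $m\geq1$, exchanging the suprema over $\beta$ and $\rho$ gives $\widetilde\tau_\alpha(m)$. For $m<1$ the same exchange gives the infimum over $\rho$ as an upper bound. To see that it is sharp, note that $1\leq A_m\leq2$. By the intermediate value theorem there is a $\rho$ with $\alpha A_m(\rho)H(1/\rho)=1$. For $\beta:=\alpha A_m(\rho)$ we then have $\rho=\rho(\beta,m)$, and hence $\tau_\beta(m)-I_\alpha(\beta)=\alpha(A_m(\rho)-1)+B_m(\rho)$.
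\end{proof}

\section{Cell volumes in a single realization}\label{sec:Quenched}

Put $s_1:=-\tau_\alpha'(1)$. The volume of the cell of $T_n$ containing a fixed point has the distribution of the cell volume under the weighting with $m=1$. By Theorem \ref{thm:Main} and the proof of Lemma \ref{lem:GE}, this volume is $e^{-(s_1+o(1))d}$ in probability. We now count cells for all thresholds below this size.

\subsection{Hypersphere tessellations}

\begin{theorem}\label{thm:QuenchedPoisson}
Let $d\to\infty$ and $n/d\to\alpha\in(0,\infty)$. For $0<m\leq1$ and $s>s_1$,
\[
\frac1d\log W_m(T_n)\longrightarrow\tau_\alpha(m)\qquad\text{and}\qquad\frac1d\log N_s(T_n)\longrightarrow F_\alpha(s)
\]
in probability. The same limits hold for $X_t$ if $t/d\to\alpha$.
\end{theorem}
\begin{proof}
We combine a second moment estimate with concentration, as in \cite{Frieze}. Write $W:=W_m(T_n)$. Proposition \ref{prop:Cavity} with $L=2$ and the argument for Theorem \ref{thm:Main} give $d^{-1}\log\EE W^2\to2\tau_\alpha(m)$. By the Paley--Zygmund inequality, $\PP(W\geq\EE W/2)\geq e^{-o(d)}$. Replacing one hypersphere changes $\log W$ by at most $\log2$. The bounded differences inequality thus yields
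\[
\PP(|\log W-\EE\log W|\geq\eps d)\leq2\exp(-2\eps^2d^2/n),\qquad\eps>0.
\]
These two estimates force $\EE\log W\geq\log\EE W-o(d)$. The reverse bound is Jensen's inequality, and the first claim follows.

Now apply Lemma \ref{lem:GE} with $J=(0,1)$ to the counting measure of the points $-d^{-1}\log\sigma_d(c)$, and also to its expectation. This shows that $N_s(T_n)$ and $\EE N_s(T_n)$ have the same exponential rate for $s>s_1$. For $X_t$, condition on the number of hyperspheres, which is $(\alpha+o(1))d$ in probability.
\end{proof}

\subsection{Splitting tessellations}

\begin{theorem}\label{thm:QuenchedSplitting}
Let $d\to\infty$ and $t/d\to\alpha\in(0,\infty)$. For $0<m\leq1$ and $s>s_1$,
\[
\frac1d\log W_m(Y_t)\longrightarrow\widetilde\tau_\alpha(m)\qquad\text{and}\qquad\frac1d\log N_s(Y_t)\longrightarrow\widetilde F_\alpha(s)
\]
in probability. Moreover, $\widetilde\tau_\alpha(m)>\tau_\alpha(m)$ for $0<m<1$, and $\widetilde F_\alpha(s)>F_\alpha(s)$ for $s>s_1$.
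\end{theorem}
\begin{proof}
\emph{Step 1: A second moment bound.} Put $M_t(c):=\EE W_m(Y_t^c)$. By \eqref{eq:SameCells}, $M_t(c)$ is increasing in $c$. Since $m\leq1$, it is also increasing in $t$. If $Z_x$ is the cell of $X_t$ containing $x$, then isotropy and $m\leq1$ give
\begin{equation}\label{eq:Mlower}
M_t(c)=\int_c\EE\,\sigma_d(c\cap Z_x)^{m-1}\,\sigma_d(\dint x)\geq\sigma_d(c)\,M_t(\SSd).
\end{equation}
Two distinct cells of $Y_t^c$ are separated at a unique split, after which the two daughter cells evolve independently. We sum over the splits by means of the compensation formula for jump processes; compare the Mecke-type formula in \cite[Section 7]{HT26}. This yields
\[
\EE W_m(Y_t^c)^2=\EE W_{2m}(Y_t^c)+2\int_0^t\EE\sum_{c'\in Y_u^c}\int M_{t-u}(c'\cap S^+)\,M_{t-u}(c'\cap S^-)\,\kappa(\dint S)\,\dint u.
\]
Here $S$ runs over the hyperspheres meeting the interior of $c'$, and $S^\pm$ are the hemispheres bounded by $S$. Bound the first factor by $M_t(c)$ and the second by $M_{t-u}(c')$. By the Markov property, $\EE\sum_{c'}M_{t-u}(c')=M_t(c)$. Also $\EE W_{2m}(Y_t^c)\leq\sigma_d(c)^mM_t(c)\leq M_t(c)^2$. Hence $\EE W_m(Y_t^c)^2\leq(1+2t)M_t(c)^2$, and the Paley--Zygmund inequality gives
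\begin{equation}\label{eq:PZ}
\PP\big(W_m(Y_t^c)\geq\tfrac12M_t(c)\big)\geq\eta_t:=\frac1{4+8t}\qquad\text{for every }c.
\end{equation}

\emph{Step 2: Many independent trials.} Let $u:=\sqrt d$. Call a cell $c\in Y_u$ good if its descendants at time $t$ contribute at least $\frac12M_{t-u}(c)$ to $W_m(Y_t)$. Let $\Xi$ be the total volume of the good cells. Given $Y_u$, the cells are good independently of each other. By \eqref{eq:PZ}, $\Xi$ has conditional mean at least $\eta_t$, and its conditional variance is at most $W_2(Y_u)$. If $\theta$ is the distance of two independent uniform points on $\SSd$, then
\[
\EE W_2(Y_u)=\EE e^{-u\theta/\pi}\leq e^{-u/4}+\PP(\theta\leq\pi/4)=o(\eta_t^2).
\]
So $\PP(\Xi\geq\eta_t/2)\to1$. By \eqref{eq:Mlower}, $W_m(Y_t)\geq\frac12\,\Xi\,M_{t-u}(\SSd)$. Since $(t-u)/d\to\alpha$, the proof of Theorem \ref{thm:Typical} shows that $M_{t-u}(\SSd)$ has the exponential rate $\widetilde\tau_\alpha(m)$. This is the lower bound in the first claim. The upper bound is Markov's inequality.

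\medskip
\emph{Step 3: The spectrum.} On $(0,1)$ the function $\widetilde\tau_\alpha$ is convex. At each point it is touched from above by a smooth function, obtained by fixing a minimizing $\rho$. Hence it is differentiable. For $m\leq1$ and $\rho_1:=\rho(\alpha,1)$ we have
\[
\tau_\alpha(m)\leq\widetilde\tau_\alpha(m)\leq\alpha(A_m(\rho_1)-1)+B_m(\rho_1).
\]
Both bounds vanish at $m=1$ and have derivative $-s_1$ there. Thus $\widetilde\tau_\alpha'(1-)=-s_1$. By Lemma \ref{lem:GE} with $J=(0,1)$, both $N_s(Y_t)$ and $\EE N_s(Y_t)$ have the exponential rate
\begin{equation}\label{eq:Ftilde}
\inf_{0<m<1}\big(\widetilde\tau_\alpha(m)+ms\big),\qquad s>s_1,
\end{equation}
which must therefore equal $\widetilde F_\alpha(s)$.

It remains to prove the strict inequalities. Let $0<m<1$, let $\rho$ be a minimizer for $\widetilde\tau_\alpha(m)$, and put $A:=A_m(\rho)>1$. Then
\[
\widetilde\tau_\alpha(m)-\tau_\alpha(m)\geq\alpha(A-1-\log A)>0.
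\]
This gap is bounded away from zero as $m\to0$. Indeed,
\[
\tfrac{1-m}2\log(1+m\rho)+\tfrac m2\log m\leq B_m(\rho)\leq\widetilde\tau_\alpha(m)\leq\alpha,
\]
so $m\rho$ stays bounded. As $\Phi(-|u|)\geq e^{-2-u^2}$, we have $A\geq2^{-m}+\EE\exp(-2m-m\rho\xi^2)$, and this stays away from $1$. Finally, for $s>s_1$ the infimum in \eqref{eq:Ftilde} is approached at values of $m$ bounded away from $1$. Hence $\widetilde F_\alpha(s)>F_\alpha(s)$.
\end{proof}

\begin{remark}
By \eqref{eq:SameCells}, $\EE N_s(X_t)=\EE N_s(Y_t)$. For $s>s_1$, Theorems \ref{thm:QuenchedPoisson} and \ref{thm:QuenchedSplitting} show that the splitting tessellation attains this mean on the exponential scale. In the Poisson hypersphere tessellation the mean is carried by exponentially rare realizations.
\end{remark}

\section{The typical cell in Euclidean space}\label{sec:Euclid}

Let $V$ be the volume of the typical cell of a stationary and isotropic Poisson hyperplane tessellation in $\RR^d$. By \cite{NW}, it is also the volume of the typical cell of an isotropic STIT tessellation. The distribution of $V/\EE V$ does not depend on the intensity. Define
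\[
c_m:=2m\int_\RR\varphi(u)^2\,\Phi(u)^{m-2}\,\dint u,\qquad\Lambda(m):=\frac12\log m+(m-1)\log\frac{\sqrt{2\pi}}{c_m}.
\]
Integration by parts shows that
\begin{equation}\label{eq:cm}
\int_\RR k(u)\,\dint u=c_m\qquad\text{and}\qquad\int_\RR(1-\psi(u))\,\dint u=(m-1)c_m.
\end{equation}

\begin{theorem}\label{thm:Euclid}
For all $m>0$ and $s\in\RR$, as $d\to\infty$,
\[
\frac1d\log\frac{\EE V^m}{(\EE V)^m}\longrightarrow\Lambda(m)\qquad\text{and}\qquad\frac1d\log\PP(V\geq e^{sd}\,\EE V)\longrightarrow\inf_{m>0}\big(\Lambda(m)-ms\big).
\]
\end{theorem}
\begin{proof}
We use Section \ref{sec:Cut} with $D=d$. For $\lambda>0$, consider the hyperplanes $H(a,r)$, where $(a,r)$ runs through a Poisson process with intensity measure $\lambda\,\PP(a\in\dint a)\,\dint r$. Let $\cC(\lambda)$ be the set of cells. Then $\cC(\lambda)$ is distributed as $\lambda^{-1}\cC(1)$. Let $Z$ be the typical cell of $\cC(1)$, and let $V$ be its volume.

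We recall two facts from \cite[Chapter 10]{SW}. The diameter of $Z$ has moments of all orders. The cell intensity $1/\EE V$ equals the vertex intensity, which is $\EE|\det(a_1,\ldots,a_d)|/d!$. Since $\EE|\det(a_1,\ldots,a_d)|=(2/d)^{d/2}\,\Gamma(\frac{d+1}2)/\sqrt\pi$, we have
\begin{equation}\label{eq:EV}
\frac1d\log\EE V=\log d-\frac12+o(1).
\end{equation}
Define
\[
M(\lambda):=\EE\sum_{P\in\cC(\lambda)}\gamma(P)^m,\qquad\bE_\lambda\,g:=\frac1{M(\lambda)}\,\EE\sum_{P\in\cC(\lambda)}\gamma(P)^mg(P).
\]

\emph{Step 1: A scaling identity.} Put $\phi_\lambda(y):=\gamma(\lambda^{-1}(Z-y))$. By Campbell's theorem,
\[
M(\lambda)=\frac1{\EE V}\;\EE\int_{\RR^d}\phi_\lambda(y)^m\,\dint y .
\]
For fixed $d$ and bounded $\lambda$, the integrand is dominated by a function with Gaussian decay in the distance from $Z$. The integral of this function is at most a constant times $(1+\operatorname{diam}Z)^d$. Hence $M(\lambda)<\infty$ and $M(0+)=1$.

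The function $\phi_\lambda$ solves the heat equation $\partial_\lambda\phi_\lambda=\lambda\Delta\phi_\lambda$. Moreover, $\lambda^2\Delta\log\phi_\lambda(y)=-d\,(1-v)$, where $v=v(\lambda^{-1}(Z-y))$. Integration by parts gives
\[
\lambda\,\partial_\lambda\int\phi_\lambda^m=-m(m-1)\lambda^2\int\phi_\lambda^m\,|\nabla\log\phi_\lambda|^2=(m-1)\lambda^2\int\phi_\lambda^m\,\Delta\log\phi_\lambda=(1-m)\,d\int\phi_\lambda^m\,(1-v).
\]
Since $0\leq v\leq1$, we may take expectations, and obtain
\begin{equation}\label{eq:Scaling}
\frac\lambda d\,\frac{M'(\lambda)}{M(\lambda)}=(1-m)(1-\bE_\lambda v).
\end{equation}
The same computation shows that $\lambda^{d(m-1)}\int\phi_\lambda^m$ is monotone in $\lambda$. As $\lambda\to\infty$, it tends to $V^m\int\varphi_d^m$. Consequently,
\begin{equation}\label{eq:Limit}
\lim_{\lambda\to\infty}\lambda^{d(m-1)}M(\lambda)=\frac{\EE V^m}{\EE V}\,(2\pi)^{-d(m-1)/2}\,m^{-d/2}.
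\end{equation}

\emph{Step 2: The spread of a weighted cell.} Let $\lambda=\alpha d$. The second identity of Lemma \ref{lem:Div} and the Mecke formula for Poisson processes \cite[Theorem 4.1]{LP} give, for continuous $g:[0,1]\to\RR$,
\begin{equation}\label{eq:Mecke}
\bE_\lambda\big[g(v)(1-v)\big]=\alpha\;\bE_\lambda\EE_a\int_\RR\sum_\pm(p^\pm)^m\,\omega^\pm\,g(v(P^\pm))\,\dint r .
\end{equation}
Take $g=1$. By Lemma \ref{lem:Bounds} (iii) and \eqref{eq:sigma}, the right side then lies between $c_0\alpha\,\bE_\lambda\sqrt v$ and $C\alpha\,\bE_\lambda\sqrt v$. Hence, for all $d$ and $\alpha$,
\begin{equation}\label{eq:Apriori}
1-\bE_{\alpha d}\,v\leq C\alpha\qquad\text{and}\qquad\bE_{\alpha d}\,v\leq\bE_{\alpha d}\sqrt v\leq C/\alpha .
\end{equation}

Now fix $\alpha$ and let $d\to\infty$. The expression $\EE_a\int\cdots\dint r$ in \eqref{eq:Mecke} is bounded by $C\|g\|_\infty\sqrt{v(P)}$. We claim that it tends to $c_m\sqrt v\,g(v)$ along polyhedra with $v(P)\to v$. For $v=0$ this is clear from the bound. For $v>0$, substitute $r=h-\sqrt v\,u$. For each $u$ the integrand tends to $k(u)g(v)$ in probability, by Lemma \ref{lem:CLT} and Lemma \ref{lem:Bounds} (iv). By Lemma \ref{lem:Bounds} (ii) it is at most $C\|g\|_\infty\min\{1,\varsigma^2/(vu^2)\}$. The claim follows from dominated convergence and \eqref{eq:cm}.

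Thus every weak limit of the law of $v$ under $\bE_{\alpha d}$ is concentrated on the solutions of $1-v=\alpha c_m\sqrt v$. There is only one. We conclude that $\bE_{\alpha d}\,v\to x_\alpha^2$, where $x_\alpha\in(0,1)$ is determined by $1-x_\alpha^2=\alpha c_mx_\alpha$.

\medskip
\emph{Step 3: Exchange of limits.} By \eqref{eq:Scaling}, the first bound in \eqref{eq:Apriori} and dominated convergence,
\[
\frac1d\log M(\alpha d)\longrightarrow(1-m)\int_0^\alpha\frac{1-x_\beta^2}\beta\,\dint\beta=(1-m)\Big(\frac{1-x_\alpha^2}2-\log x_\alpha\Big).
\]
Put $L_d(\alpha):=d^{-1}\log M(\alpha d)+(m-1)\log\alpha$. By \eqref{eq:Scaling}, $\alpha L_d'(\alpha)=(m-1)\bE_{\alpha d}\,v$. The second bound in \eqref{eq:Apriori} therefore gives $|L_d(\infty)-L_d(\alpha)|\leq C/\alpha$, uniformly in $d$. Let first $d\to\infty$ and then $\alpha\to\infty$. Since $\alpha x_\alpha\to1/c_m$, we obtain
\[
L_d(\infty)\longrightarrow(1-m)\big(\tfrac12+\log c_m\big).
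\]
On the other hand, \eqref{eq:Limit} and \eqref{eq:EV} show that
\[
L_d(\infty)=\frac1d\log\frac{\EE V^m}{(\EE V)^m}-\frac{m-1}2\big(1+\log(2\pi)\big)-\frac12\log m+o(1).
\]
This proves the first assertion.

For $m\geq1$ we have $0\leq1-\psi(u)\leq\min\{1,m\Phi(-|u|)\}$. So \eqref{eq:cm} and dominated convergence give $c_m\to0$ as $m\to\infty$. Hence $\Lambda(m)/m\to\infty$, and $\Lambda'$ is unbounded above. Since $\Lambda$ is smooth, the second assertion follows from Lemma \ref{lem:GE}, applied to the law of $-d^{-1}\log(V/\EE V)$.
\end{proof}

The volume $V_0$ of the zero cell satisfies $\EE V_0^j=\EE V^{j+1}/\EE V$. Theorem \ref{thm:Euclid} therefore also gives the exact exponential order of the moments of the zero cell.

\begin{corollary}
For every real $j>-1$, as $d\to\infty$,
\[
\Big(\frac{\EE V_0^j}{(\EE V_0)^j}\Big)^{1/d}\longrightarrow\sqrt{j+1}\,\Big(\frac{\sqrt{2/\pi}}{c_{j+1}}\Big)^{j}.
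\]
\end{corollary}
\begin{proof}
The limit equals $\exp(\Lambda(j+1)-j\Lambda(2))$. Since $c_2=2/\sqrt\pi$, we have $\Lambda(2)=\log\pi$.
\end{proof}

The value $\Lambda(2)=\log\pi$ agrees with the classical formula $\EE V^2/(\EE V)^2=d!\,\pi^d/(2^d\,\Gamma(1+d/2)^2)$, see \cite{HSBook}.

\addcontentsline{toc}{section}{References}
\begin{thebibliography}{99}\small

\bibitem{BallaniStoyan} Ballani, F. and Stoyan, D.: The distributions of convex body functionals of the Poisson polyhedron. arXiv:2609.12514 (2026).

\bibitem{Barbier} Barbier, J., Krzakala, F., Macris, N., Miolane, L. and Zdeborov\'a, L.: Optimal errors and phase transitions in high-dimensional generalized linear models. Proc. Natl. Acad. Sci. USA \textbf{116} (2019), 5451--5460.

\bibitem{BL} Brascamp, H.J. and Lieb, E.H.: On extensions of the Brunn--Minkowski and Pr\'ekopa--Leindler theorems, including inequalities for log concave functions, and with an application to the diffusion equation. J. Funct. Anal. \textbf{22} (1976), 366--389.

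\bibitem{CS} Cule, M. and Samworth, R.: Theoretical properties of the log-concave maximum likelihood estimator of a multidimensional density. Electron. J. Stat. \textbf{4} (2010), 254--270.

\bibitem{DGP} Derrida, B., Griffiths, R.B. and Pr\"ugel-Bennett, A.: Finite-size effects and bounds for perceptron models. J. Phys. A \textbf{24} (1991), 4907--4940.

\bibitem{DF} Diaconis, P. and Freedman, D.: Asymptotics of graphical projection pursuit. Ann. Statist. \textbf{12} (1984), 793--815.

\bibitem{EW} Engel, A. and Weigt, M.: Multifractal analysis of the coupling space of feedforward neural networks. Phys. Rev. E \textbf{53} (1996), R2064--R2067.

\bibitem{Frieze} Frieze, A.M.: On the independence number of random graphs. Discrete Math. \textbf{81} (1990), 171--175.

\bibitem{Gardner} Gardner, E.: The space of interactions in neural network models. J. Phys. A \textbf{21} (1988), 257--270.

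\bibitem{GodKT} Godland, T., Kabluchko, Z. and Th\"ale, C.: Random cones in high dimensions I: Donoho--Tanner and Cover--Efron cones. arXiv:2012.06189 (2020).

\bibitem{Goudsmit} Goudsmit, S.: Random distribution of lines in a plane. Rev. Modern Phys. \textbf{17} (1945), 321--322.

\bibitem{GKT} Gusakova, A., Kabluchko, Z. and Th\"ale, C.: Poisson hyperplanes in constant curvature spaces. arXiv:2611.37145 (2026).

\bibitem{HH} H\"orrmann, J. and Hug, D.: On the volume of the zero cell of a class of isotropic Poisson hyperplane tessellations. Adv. in Appl. Probab. \textbf{46} (2014), 622--642.

\bibitem{HHRT} H\"orrmann, J., Hug, D., Reitzner, M. and Th\"ale, C.: Poisson polyhedra in high dimensions. Adv. Math. \textbf{281} (2015), 1--39.

\bibitem{HR} Hug, D. and Reichenbacher, A.: Geometric inequalities, stability results and Kendall's problem in spherical space. arXiv:1709.06522 (2017).

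\bibitem{HRS} Hug, D., Reitzner, M. and Schneider, R.: The limit shape of the zero cell in a stationary Poisson hyperplane tessellation. Ann. Probab. \textbf{32} (2004), 1140--1167.

\bibitem{HS16} Hug, D. and Schneider, R.: Random conical tessellations. Discrete Comput. Geom. \textbf{56} (2016), 395--426.

\bibitem{HS22} Hug, D. and Schneider, R.: Threshold phenomena for random cones. Discrete Comput. Geom. \textbf{67} (2022), 564--594.

\bibitem{HSBook} Hug, D. and Schneider, R.: \emph{Poisson Hyperplane Tessellations}. Springer (2024).

\bibitem{HT19} Hug, D. and Th\"ale, C.: Splitting tessellations in spherical spaces. Electron. J. Probab. \textbf{24} (2019), article 24.

\bibitem{HT26} Hug, D. and Th\"ale, C.: Lengths and incidences in Poisson hypersphere and spherical splitting tessellations. arXiv:2609.07725 (2026).

\bibitem{LP} Last, G. and Penrose, M.: \emph{Lectures on the Poisson Process}. Cambridge University Press (2018).

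\bibitem{LV} Lov\'asz, L. and Vempala, S.: The geometry of logconcave functions and sampling algorithms. Random Structures Algorithms \textbf{30} (2007), 307--358.

\bibitem{Mezard} M\'ezard, M.: The space of interactions in neural networks: Gardner's computation with the cavity method. J. Phys. A \textbf{22} (1989), 2181--2190.

\bibitem{MOK} Monasson, R. and O'Kane, D.: Domains of solutions and replica symmetry breaking in multilayer neural networks. Europhys. Lett. \textbf{27} (1994), 85--90.

\bibitem{NW} Nagel, W. and Weiss, V.: Crack STIT tessellations: characterization of stationary random tessellations stable with respect to iteration. Adv. in Appl. Probab. \textbf{37} (2005), 859--883.

\bibitem{OReilly} O'Reilly, E.: Thin-shell concentration for zero cells of stationary Poisson mosaics. Adv. in Appl. Math. \textbf{117} (2020), 102017.

\bibitem{Sampford} Sampford, M.R.: Some inequalities on Mill's ratio and related functions. Ann. Math. Statist. \textbf{24} (1953), 130--132.

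\bibitem{SW} Schneider, R. and Weil, W.: \emph{Stochastic and Integral Geometry}. Springer (2008).

\bibitem{ST} Shcherbina, M. and Tirozzi, B.: Rigorous solution of the Gardner problem. Comm. Math. Phys. \textbf{234} (2003), 383--422.

\bibitem{TalLD} Talagrand, M.: Large deviations, Guerra's and A.S.S. schemes, and the Parisi hypothesis. J. Stat. Phys. \textbf{126} (2007), 837--894.

\bibitem{TalBook} Talagrand, M.: \emph{Mean Field Models for Spin Glasses}, Volumes I and II. Springer (2011).

\bibitem{WE} Weigt, M. and Engel, A.: Multifractality and percolation in the coupling space of perceptrons. Phys. Rev. E \textbf{55} (1997), 4552--4565.

\end{thebibliography}

\end{document}
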